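\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\diff}{\mathrm d}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\HF}{\mathit{HF}}

\begin{document}

\title[Besse hypersurfaces]{On the structure of Besse hypersurfaces\\ of symplectic vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

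\begin{abstract}
We study closed hypersurfaces $Y\subset\R^{2n}$ whose characteristics are the orbits of a circle action, with no convexity or star-shapedness assumption. Over every field, the total Betti number of each stratum of the action is at most that of $Y$. If $Y$ is a rational homology sphere, then all the strata are integral homology spheres, and the Ekeland-Hofer capacities list the action spectrum with multiplicities and determine the enclosed volume. This answers a question of Mazzucchelli and Radeschi and, for homology spheres, one of Ginzburg, G\"urel and Mazzucchelli.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed connected hypersurface of $\R^{2n}\equiv\C^n$, with $n\geq2$, and let $K$ be the compact domain that it bounds. We write the standard symplectic form as $\omega=\diff\lambda_0$, where $\lambda_0=\frac12\sum_i(x_i\,\diff y_i-y_i\,\diff x_i)$. The characteristics of $Y$ are the leaves of the line field $\ker(\omega|_Y)$. We call $Y$ a \textbf{Besse hypersurface} when they are the orbits of a smooth locally free circle action.

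Wadsley's theorem \cite{Wad} shows that this is the case for every contact-type hypersurface whose characteristics are all closed. Conversely, a Besse hypersurface is always of restricted contact type, and the circle action can be taken to be a Reeb flow $\psi^t$ (Lemma~\ref{l:contact}). Let $\tau>0$ be the minimal period of this flow. The \textbf{strata} and the \textbf{action spectrum} of $Y$ are
\[
Y_k:=\fix(\psi^{\tau/k}),\quad k\in\N,
\qquad
\sigma(Y):=\big\{T>0\ \big|\ \fix(\psi^T)\neq\varnothing\big\}.
\]
We write $\sigma(Y)=\{\sigma_1<\sigma_2<\ldots\}$. If $T/\tau$ has denominator $k$ in lowest terms, then $\fix(\psi^T)=Y_k$. The basic examples are the rational ellipsoids
\[
E=\Big\{z\in\C^n\ \Big|\ \textstyle\sum_i \pi|z_i|^2/a_i=1\Big\},\qquad a_i/a_j\in\Q,
\]
whose strata are their intersections with suitable coordinate subspaces.

Mazzucchelli and Radeschi \cite{MR} proved that a \emph{convex} Besse hypersurface shares two features with the ellipsoids: its strata are integral homology spheres, and its Ekeland-Hofer spectral invariants run through the action spectrum with the expected multiplicities. They asked whether both statements remain true for all restricted contact-type spheres in $\R^{2n}$, with the Ekeland-Hofer capacities replacing the spectral invariants. We show that they do. The first one turns out to be a special case of an inequality that holds whatever the topology of $Y$.

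\begin{maintheorem}\label{t:strata}
Let $Y\subset\R^{2n}$ be a Besse hypersurface.
\begin{itemize}
\item[(i)] For every $k\in\N$ and every field $\F$, we have
\[\dim H_*(Y_k;\F)\leq\dim H_*(Y;\F).\]
\item[(ii)] If $Y$ is a rational homology sphere, then every non-empty stratum, including $Y_1=Y$, is an integral homology sphere.
\end{itemize}
\end{maintheorem}

Classical Smith theory gives (i) when $k$ is a power of the characteristic of $\F$. For other pairs $(k,\F)$, the inequality can fail on an abstract Besse contact sphere. For instance, Ustilovsky's spheres \cite{Ust} have a stratum diffeomorphic to the unit tangent bundle of an even-dimensional sphere, which has four non-zero Betti numbers modulo $2$.

Our second result concerns the Ekeland-Hofer capacities $c_1(K)\leq c_2(K)\leq\ldots$ of the domain $K$, which were introduced in \cite{EH1,EH2} and are recalled in Section~\ref{s:capacities}. When $\fix(\psi^T)$ is connected, we define the multiplicity of $T$ as
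\[d(T):=\tfrac12\big(\dim\fix(\psi^T)+1\big).\]
We set $d(T):=0$ for $T\notin\sigma(Y)$, and $d_j:=d(\sigma_j)$.

\begin{maintheorem}\label{t:capacities}
Let $Y=\partial K$ be a Besse hypersurface that is a rational homology sphere. Then $c_k(K)$ is the $k$-th term of the sequence
\[
\underbrace{\sigma_1,\ldots,\sigma_1}_{\times d_1},
\underbrace{\sigma_2,\ldots,\sigma_2}_{\times d_2},
\underbrace{\sigma_3,\ldots,\sigma_3}_{\times d_3},\ldots
\]
Moreover, the volume of $K$ is
\begin{equation}\label{e:volume}
\vol(K)=\frac{\tau^n}{n!}\prod_{p\ \mathrm{prime}}\ \prod_{i\geq1}p^{-d(\tau/p^i)}.
\end{equation}
\end{maintheorem}

Ginzburg, G\"urel and Mazzucchelli \cite[Theorem~1.5]{GGM} proved that a restricted contact-type hypersurface with discrete action spectrum is Besse as soon as $c_k(K)=c_{k+n-1}(K)$ for some $k$, and asked whether the converse holds. Theorem~\ref{t:capacities} gives the converse for homology spheres.

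\begin{cor}\label{c:spectral}
Let $Y=\partial K\subset\R^{2n}$ be a rational homology sphere of restricted contact type with discrete action spectrum.
\begin{itemize}
\item[(i)] $Y$ is Besse if and only if $c_k(K)=c_{k+n-1}(K)$ for some $k$. All of its Reeb orbits are closed with the same minimal period if and only if $c_1(K)=c_n(K)$.
\item[(ii)] Suppose that $K$ has the same capacities as the domain bounded by a rational ellipsoid $E$. Then $Y$ is Besse, $\sigma(Y)=\sigma(E)$, corresponding strata of $Y$ and $E$ have the same integral homology, and $Y$ and $E$ enclose the same volume.
\end{itemize}
\end{cor}

The proofs in \cite{MR} use convexity twice: to define the Clarke action functional, and to ensure that the Morse index grows with the action. Neither is available here. We work instead with the symplectic homology $V^t$ of $K$ below the action level $t$, and the key step is the following statement.

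\begin{maintheorem}\label{t:rank}
Let $Y=\partial K\subset\R^{2n}$ be a Besse hypersurface and $p$ a prime. With coefficients in $\F_p$, we have $\dim V^t=\dim H_*(K)$ for all $t\in(0,\infty)\setminus\sigma(Y)$.
\end{maintheorem}

The proof has two ingredients. The first one is the Smith inequality in Floer homology, due to Seidel \cite{Sei15} and Shelukhin-Zhao \cite{SZ}. The idea of using it to transport a rank bound from large actions to all actions is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. The second ingredient provides such a bound with no information on the indices. At a multiple of $\tau$, the Reeb flow closes up to a fibered twist of $K$. We regard this twist as a symplectomorphism of $\R^{2n}$ and displace its support, which forces a continuation map to vanish (Proposition~\ref{p:vanishing}). This is a twisted form of a familiar use of displaceability, see e.g.\ \cite{CF}. The monotonicity of the index then comes out as a consequence (Lemma~\ref{l:indices}).

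The closest earlier work after \cite{MR} is that of Gutt, Ramos and Tanny \cite{GRT}. They adapted the methods of \cite{CGG} to describe the barcode of \emph{star-shaped} Besse domains, and obtained the spectral characterization of the Besse property in that class. For star-shaped domains, the Ekeland-Hofer capacities agree with their Floer-theoretic analogues by a theorem of Gutt and Ramos \cite{GR}. That theorem does not cover our domains, and we estimate the capacities directly. The symplectic homology of periodic Reeb flows was also studied under index assumptions by Uebele \cite{Ueb} and Kwon-Oba \cite{KO}, and in an algebraic setting by Li-Zhou \cite{LZ}.

Our results stop short of a classification. We do not prove that $Y$ is strictly contactomorphic to an ellipsoid, nor that the sequence in Theorem~\ref{t:capacities} is always that of an ellipsoid. We also do not know whether every Besse hypersurface of $\R^{2n}$ is a rational homology sphere.

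\subsection{Organization of the paper}
Section~\ref{s:background} sets up the Hamiltonians, the indices, and the Floer homology groups. Section~\ref{s:vanishing} contains the displacement argument. In Section~\ref{s:strata} we deduce Theorems~\ref{t:rank} and~\ref{t:strata}, and in Section~\ref{s:capacities} we prove Theorem~\ref{t:capacities} and Corollary~\ref{c:spectral}. The Euler number needed for the volume formula is computed in Appendix~\ref{a:Euler}.

\section{The Hamiltonian setting}\label{s:background}

Throughout the paper, $Y=\partial K$ is a Besse hypersurface unless stated otherwise. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-\diff H$, their flows are denoted by $\phi_H^t$, and the action of a $1$-periodic curve $x$ is $\int x^*\lambda_0-\int_0^1H(x)\,\diff t$.

\subsection{The contact form}

\begin{lem}\label{l:contact}
There is a compactly supported function $f$ on $\R^{2n}$ such that, for $\lambda:=\lambda_0+\diff f$, the Liouville vector field of $\lambda$ points out of $K$ along $Y$, and the Reeb flow of $\alpha:=\lambda|_Y$ is periodic.
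\end{lem}

\begin{proof}
Let $X$ generate the circle action, and let $\alpha$ be the average of $\lambda_0|_Y$ under the action. Since $X$ lies in the kernel of $\omega|_Y$, the Lie derivative $L_X(\lambda_0|_Y)$ is exact. Hence $\alpha=\lambda_0|_Y+\diff f$ for some function $f$, which we extend to $\R^{2n}$ with compact support. The invariance of $\alpha$ gives $\diff(\alpha(X))=0$, so $\alpha(X)$ is constant. Thus $\alpha\wedge(\diff\alpha)^{n-1}$ vanishes either everywhere or nowhere. Its integral is $\int_K\omega^n>0$, so it is a positive volume form on $\partial K$. This means that the Liouville vector field points outward. The Reeb vector field is $X/\alpha(X)$.
\end{proof}

Let $\theta^s$ be the Liouville flow of $\lambda$, which is complete, and set $K_r:=\theta^{\log r}(K)$. The map $(r,y)\mapsto\theta^{\log r}(y)$ identifies $(0,\infty)\times Y$ with an open subset of $\R^{2n}$, on which $\lambda=r\alpha$. A Hamiltonian $h(r)$ has flow $(r,y)\mapsto(r,\psi^{h'(r)t}(y))$. Its non-constant $1$-periodic orbits therefore lie on the levels where $|h'(r)|\in\sigma(Y)$, and have action $rh'(r)-h(r)$.

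We fix $R>0$ such that the ball $\{\pi|z|^2<R\}$ contains $K$ and the support of $f$. Outside this ball the Liouville flow is radial, and so
\begin{equation}\label{e:ball}
K_r\subset\{\pi|z|^2<rR\},\qquad\forall r\geq1.
\end{equation}

\subsection{A family of Hamiltonians}\label{s:Hamiltonians}
We shall use Hamiltonians of a shape that goes back to \cite{EH1}. Fix $a\in(0,\infty)\setminus\sigma(Y)$, $\delta\in(0,\frac14]$, $\rho>5$, and $b\in[\frac a{4R},\frac a{2R}]\setminus\Z$. Choose a smooth non-decreasing function $h:[1,\infty)\to\R$ such that:
\begin{itemize}
\item $h=0$ on $[1,1+\delta]$, and $h''>0$ on $(1+\delta,1+2\delta)$;
\item $h'=a$ on $[1+2\delta,\rho]$, and $h''\leq0$ on $[\rho,\rho+1]$;
\item $h$ equals a constant $M$ on $[\rho+1,\infty)$.
\end{itemize}
Then $M\geq a(\rho-2)>bR(\rho+1)$. So there is a smooth convex function $q$ with $q(s)=M$ for $s\leq R(\rho+1)$ and $q(s)=bs$ for large $s$. Convexity gives $0\leq q'\leq b$ and $q(s)\geq bs$. By \eqref{e:ball}, the formula
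\begin{equation}\label{e:H}
H:=\begin{cases}
0&\text{on }K,\\
h(r)&\text{on }K_{\rho+1}\setminus K,\\
q(\pi|z|^2)&\text{outside }K_{\rho+1}
\end{cases}
\end{equation}
defines a smooth function $H\geq0$. For $r\in[1,\rho+1]$, we have $h(r)\geq a(r-3)$, while $b\pi|z|^2\leq ar/2$ on $K_r$. Hence
\begin{equation}\label{e:lower}
H(z)\geq b\pi|z|^2-3a,\qquad\forall z\in\R^{2n}.
\end{equation}
It will be important that this bound does not involve $\rho$.

\begin{lem}\label{l:orbits}
Given $a$, let $\rho$ be large enough. Then the $1$-periodic orbits of $H$ with positive action form the manifolds $\{r_T\}\times\fix(\psi^T)$, where $T\in\sigma(Y)\cap(0,a)$ and $r_T\in(1+\delta,1+2\delta)$ is defined by $h'(r_T)=T$. Their action is strictly increasing in $T$ and belongs to $[T,(1+2\delta)T]$.
\end{lem}

\begin{proof}
On $(1+\delta,1+2\delta)$, the function $rh'-h$ is strictly increasing, and $0\leq h\leq(r-1)h'$. This gives the claims on the action of these orbits. Constant orbits have action $-H\leq0$. A non-constant orbit with $r\in[\rho,\rho+1]$ has action at most $(\rho+1)T-a(\rho-2)$ for some $T$ in the finite set $\sigma(Y)\cap(0,a)$, and this is negative for large $\rho$. The orbits outside $K_{\rho+1}$ have action $sq'(s)-q(s)\leq0$.
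\end{proof}

\subsection{The Morse index}
For a $1$-periodic orbit $x$ of a Hamiltonian on $\R^{2n}$, we set
\[\ind(x):=\mu^-(x)-n,\]
where $\mu^-$ is the lower semicontinuous extension of the Conley-Zehnder index, normalized so that a non-degenerate minimum of a $C^2$-small Hamiltonian has $\mu^-=n$. The integer $\ind(x)$ is the relative Morse index of the Hessian of the action \cite[Chapter~3]{Abb}.

Let $Z$ be a connected component of $\fix(\psi^T)$, with $T>0$. Since the Reeb flow is a circle action preserving $\alpha$, the component $Z$ is a closed contact submanifold, and $T_yZ=\ker(\diff\psi^T(y)-I)$. If $h'(r_0)=T$ and $h''(r_0)>0$, then $\{r_0\}\times Z$ is a Morse-Bott manifold of $1$-periodic orbits of $h(r)$. We denote their common index by $\ind(Z)$. It does not depend on $h$.

\begin{lem}\label{l:odd}
The index $\ind(Z)$ is odd.
\end{lem}

\begin{proof}
Choose a $\psi^t$-invariant compatible complex structure on $\ker\alpha$, and extend it so that it maps $r\partial_r$ to the Reeb vector field. The resulting Hermitian bundle $T\R^{2n}|_Y$ has a unitary frame homotopic to the standard symplectic one. In this frame, the linearized flow of the Hamiltonian $Tr$ is unitary. The Hessian $Q$ of its action at an orbit in $\{r_0\}\times Z$ is therefore the real part of a Hermitian form, and has even relative index. Its kernel is identified with $TZ\oplus\R\partial_r$.

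The Hessian for $h$ is $Q_s(\zeta)=Q(\zeta)-s\int_0^1\diff r(\zeta)^2\,\diff t$, with $s=h''(r_0)$. For every $s>0$ the kernel of $Q_s$ is $TZ$, because the corresponding linearized time-one map adds to $\partial_r$ a non-zero multiple of the Reeb vector. Since $Q_s$ is non-increasing in $s$, its index for $s>0$ exceeds that of $Q$ by exactly one.
\end{proof}

\subsection{Filtered symplectic homology}
Let $\widehat K=K\cup([1,\infty)\times Y)$ be the completion of the Liouville domain $(K,\lambda)$. For $t\in(0,\infty)\setminus\sigma(Y)$, we denote by $V^t_*$ the Floer homology, with coefficients in $\F_p$, of a Hamiltonian on $\widehat K$ equal to $tr+\mathrm{const}$ at infinity. We include all free homotopy classes of loops. The grading is the Conley-Zehnder index minus $n$, computed in the trivialization coming from $\R^{2n}$. There are continuation maps $V^s\to V^t$ for $s<t$, which are isomorphisms when $[s,t]\cap\sigma(Y)=\varnothing$. We shall use three known facts.

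\begin{itemize}
\item[\textbf{(F1)}] If $0<t<\sigma_1$, then $V_i^t\cong H^{-i}(K;\F_p)$; see \cite{Vit}.

\item[\textbf{(F2)}] If $T$ is the only element of $\sigma(Y)$ in $[s,t]$, and $s<T<t$, there is a long exact sequence
\[
\ldots\to V^s_i\to V^t_i\to\bigoplus_{Z\in\pi_0(\fix(\psi^T))}H_{i-\ind(Z)}(Z;\F_p)\to V^s_{i-1}\to\ldots
\]

\item[\textbf{(F3)}] If $t>0$ and $pt\notin\sigma(Y)$, then $\dim V^t\leq\dim V^{pt}$. This is the Smith inequality of \cite{Sei15,SZ}, in the form used in \cite{CGG}. Note that $pt\notin\sigma(Y)$ implies $t\notin\sigma(Y)$.
\end{itemize}

Fact (F2) is the Morse-Bott computation of local Floer homology, see \cite{Poz} and \cite[Appendix~B]{KvK}. In general, the homology of $Z$ is twisted by an orientation local system. As shown in \cite{KvK}, there is no twisting when the symplectic tangent bundle is trivial and the linearized Reeb flow is complex linear in a unitary frame. We saw in the proof of Lemma~\ref{l:odd} that this is our situation.

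\section{Vanishing of the continuation map}\label{s:vanishing}

In this section we prove that no class of $V^t$ survives when $t$ crosses a multiple of the common period $\tau$.

\subsection{Floer homology of a symplectomorphism}
Let $W$ be either $\R^{2n}$ or $\widehat K$. Let $\varphi$ be a symplectomorphism supported in the interior of $K$ and such that $\varphi^*\lambda-\lambda=\diff F$, where $F$ vanishes outside $K$. We do not require $\varphi$ to be isotopic to the identity. We briefly recall its Floer homology, and refer to \cite{Sei01,McL,Ulj} for the construction.

We consider Hamiltonians $G_t$, $t\in[0,1]$, that are the sum of an autonomous $\varphi$-invariant function and of a function vanishing for $t$ near $0$ and $1$. At infinity, $G_t$ must be an affine function of $r$ (if $W=\widehat K$) or of $\pi|z|^2$ (if $W=\R^{2n}$), with no $1$-periodic orbits there. On the paths $y:[0,1]\to W$ with $\varphi(y(1))=y(0)$, we have the action functional
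\[
\int y^*\lambda-\int_0^1G_t(y)\,\diff t+F(y(1)).
\]
Its critical points correspond to the fixed points of $\varphi\circ\phi_G^1$. If the endpoints of an open interval $I$ are not critical values, the critical points with action in $I$ generate, after a small perturbation, a Floer homology group $\HF^I(W,\varphi,G)$. We omit $I$ when $I=\R$.

An inequality $G\leq G'$ induces a continuation map $\HF^I(W,\varphi,G)\to\HF^I(W,\varphi,G')$, and these maps are compatible with composition. For a constant $c>0$, the map induced by $G\leq G+c$ is an isomorphism provided that no $G+c'$, with $c'\in[0,c]$, has a critical value in $\partial I$.

On $\widehat K$, the group $\HF(\widehat K,\varphi,G)$ only depends on the slope of $G$ at infinity. For small $\epsilon>0$, we write it as $\HF(\varphi,\pm\epsilon)$ when the slope is $\pm\epsilon$.

\subsection{Displacing the support}

\begin{prop}\label{p:vanishing}
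For every $\varphi$ as above and every small enough $\epsilon>0$, the continuation map $\HF(\varphi,-\epsilon)\to\HF(\varphi,\epsilon)$ is zero.
\end{prop}

\begin{proof}
Let $\epsilon<\min\{\sigma_1,R\}$, and let $H$ be the Hamiltonian \eqref{e:H} with $a=\epsilon$. Since $a<\sigma_1$ and $b<1$, all the $1$-periodic orbits of $\pm H$ are constant. We fix a vector $v\in\R^{2n}$ with $|v|>\mathrm{diam}(K)$, and set
\[
C_0:=\max|F|,\qquad C_1:=3\epsilon+\frac{2|v|^2}{\pi b},\qquad L:=C_0+2C_1+1,\qquad I:=(-L,L).
\]
These constants are independent of $\rho$. We take $\rho$ so large that $M>L$.

The fixed points of $\varphi\circ\phi^1_{\pm H}$ are of two kinds. Those in $K_{1+\delta}$ have action in $[-C_0,C_0]$. All the others lie in $\{H=M\}$, and have action $\mp M\notin\overline I$.

\smallskip
\emph{Step 1: the map in the statement is identified with the continuation map}
\begin{equation}\label{e:ambient}
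\HF^I(\R^{2n},\varphi,-H)\to\HF^I(\R^{2n},\varphi,H).
\end{equation}
Let $\widehat H:\widehat K\to\R$ agree with $H$ on $K_2$ and have slope $\epsilon$ outside. The generators of the two sides of \eqref{e:ambient} lie in the interior of $K_2$, and are exactly those of $\HF(\widehat K,\varphi,\mp\widehat H)$. We use almost complex structures that agree on $K_2$ and are of contact type near $\partial K_2$. For the continuation maps we use the homotopies $\beta(s)H$ and $\beta(s)\widehat H$, where $\beta$ is monotone between $-1$ and $1$.

Adding a constant to $H$ and $\widehat H$ does not change any of the Floer equations. After adding a suitable one, both functions are positive, and equal $\epsilon r$ near $\partial K_2$. The integrated maximum principle \cite[Lemma~7.2]{AS}, see also \cite[Lemma~2.2]{CO}, then shows that Floer and continuation trajectories with both ends in $K_2$ are contained in $K_2$. It applies because $\varphi$ is the identity outside $K$. So the complexes and the chain maps in $\R^{2n}$ and in $\widehat K$ coincide.

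\smallskip
\emph{Step 2: there is a Hamiltonian $G_t$ on $\R^{2n}$ such that}
\begin{equation}\label{e:G}
|G_t|\leq H+C_1,\qquad\HF^I(\R^{2n},\varphi,G+C_1)=0.
\end{equation}
For $\kappa\in(0,b/4)$, consider $P(z)=\kappa\pi|z|^2-\langle v,z\rangle$. Its time-one map is the rotation by the angle $2\pi\kappa$ around $z_0=v/(2\pi\kappa)$. As $\kappa\to0$, this map converges on compact sets to a translation of length $|v|$. We fix $\kappa$ so small that
\[
\phi_P^1(K)\cap K=\varnothing,\qquad -P(z_0)=\frac{|v|^2}{4\pi\kappa}>L+C_1.
\]

To make $P$ radial at infinity, we multiply the term $\langle v,z\rangle$ by a cutoff function with values in $[0,1]$, equal to $1$ for $|z|\leq R'$ and to $0$ for $|z|\geq2R'$, with gradient bounded by $2/R'$. The modified term has gradient bounded by $5|v|$. Every fixed point $z$ of the modified time-one map thus satisfies $|e^{2\pi i\kappa}-1|\,|z|\leq5|v|$. This bound is independent of $R'$. Hence, for large $R'$, the modified map still displaces $K$ and has $z_0$ as its only fixed point. We keep the name $P$ for the modified function.

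Set $G_t:=\chi(t)P$, where $\chi:[0,1]\to[0,2]$ has integral $1$ and vanishes near the endpoints. By \eqref{e:lower},
\[
|G_t(z)|\leq\tfrac12b\pi|z|^2+2|v||z|\leq b\pi|z|^2+\frac{2|v|^2}{\pi b}\leq H(z)+C_1.
\]
Suppose that $\phi_G^1(z)=\varphi^{-1}(z)$. Since $\varphi$ preserves $K$ and $\phi_G^1=\phi_P^1$ displaces it, we have $z\notin K$. So $\varphi^{-1}(z)=z$, and $z=z_0$. The action of this fixed point for $G+C_1$ is $-P(z_0)-C_1>L$. This proves \eqref{e:G}.

\smallskip
\emph{Step 3: conclusion.} We have $-H\leq G+C_1\leq H+2C_1$. Therefore the composition
\[
\HF^I(\R^{2n},\varphi,-H)\to\HF^I(\R^{2n},\varphi,H)\to\HF^I(\R^{2n},\varphi,H+2C_1)
\]
factors through the zero group in \eqref{e:G}. For $c'\in[0,2C_1]$, the critical values of $H+c'$ lie either in $[-C_0-2C_1,C_0]\subset I$ or below $-L$. So the second arrow is an isomorphism, and the first one, which is \eqref{e:ambient}, is zero.
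\end{proof}

\subsection{The fibered twist}
The Besse assumption enters through the following consequence of Proposition~\ref{p:vanishing}. The identification used in its proof is the usual naturality of Floer homology, as applied to fibered twists in \cite{Ulj}.

\begin{lem}\label{l:zero}
For every $N\in\N$ and every small enough $\epsilon>0$, the continuation map $V^{N\tau-\epsilon}\to V^{N\tau+\epsilon}$ is zero.
\end{lem}

\begin{proof}
Let $g=g(r)$ be a Hamiltonian on $\widehat K$ that vanishes on $K_{1/3}$ and has slope $N\tau$ for $r\geq2/3$. Since $\psi^{N\tau}$ is the identity, $\varphi:=\phi_g^1$ is supported in $K_{2/3}$. Moreover, $\varphi^*\lambda-\lambda=rg''(r)\,\diff r$ has a primitive vanishing for $r\geq2/3$. So Proposition~\ref{p:vanishing} applies to $\varphi$.

Let $\widehat H$ be as in the previous proof. It is invariant under $\phi_g^t$. The substitution $x(t)=\phi_g^t(y(t))$ turns the paths with $\varphi(y(1))=y(0)$ into loops. It also turns the Floer and continuation equations for $\beta(s)\widehat H$ into those for $g+\beta(s)\widehat H$, once the almost complex structures are pushed forward by $\phi_g^t$. These remain of contact type at infinity, where $\phi_g^t$ is given by the Reeb flow. We obtain isomorphisms $\HF(\varphi,\pm\epsilon)\cong V^{N\tau\pm\epsilon}$ that intertwine the continuation maps.
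\end{proof}

\section{Topology of the strata}\label{s:strata}

\subsection{The rank of the filtered symplectic homology}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
All coefficients are in $\F_p$, and we set $B:=\dim H_*(K)$. The map $H_*(K)\to H_*(K,Y)\cong H_*(\R^{2n},\R^{2n}\setminus\mathrm{int}(K))$ factors through $H_*(\R^{2n})$, and $H_0(K,Y)=0$. This map is therefore zero. The exact sequence of the pair and Lefschetz duality give
\begin{equation}\label{e:2B}
\dim H_*(Y)=2B.
\end{equation}

Let $t\in(0,\infty)\setminus\sigma(Y)$. For $i$ so large that $t/p^i<\sigma_1$, facts (F1) and (F3) give
\begin{equation}\label{e:geq}
\dim V^t\geq\dim V^{t/p^i}=B.
\end{equation}
Next, we apply (F2) at $T=N\tau$, where $\fix(\psi^T)=Y$. By Lemma~\ref{l:zero} and \eqref{e:2B},
\[
\dim V^{N\tau-\epsilon}+\dim V^{N\tau+\epsilon}=2B.
\]
Together with \eqref{e:geq}, this shows that $\dim V^{N\tau+\epsilon}=B$ for all $N\in\N$ and all small $\epsilon>0$.

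Finally, let $J\subset(0,\infty)\setminus\sigma(Y)$ be an open interval containing $t$. For large $i$, the interval $p^iJ$ has length larger than $\tau$, so it contains a point $N\tau+\epsilon$ as above. Then $t':=(N\tau+\epsilon)/p^i$ belongs to $J$, and (F3) gives
\[
\dim V^t=\dim V^{t'}\leq\dim V^{N\tau+\epsilon}=B.\qedhere
\]
\end{proof}

\subsection{Homology and indices of the strata}

\begin{proof}[Proof of Theorem~\ref{t:strata}(i)]
We may assume that $Y_k\neq\varnothing$. By (F2) at $T=\tau/k$, Theorem~\ref{t:rank}, and \eqref{e:2B}, for every prime $p$ we have
\[
\dim H_*(Y_k;\F_p)\leq\dim V^{T-\epsilon}+\dim V^{T+\epsilon}=\dim H_*(Y;\F_p).
\]
Betti numbers only depend on the characteristic of the field, and the rational Betti numbers of a closed manifold agree with those over $\F_p$ for large $p$.
\end{proof}

\begin{lem}\label{l:indices}
Assume that $Y$ is a rational homology sphere. Then every $Z_j:=\fix(\psi^{\sigma_j})$ is a connected rational homology sphere, and
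\[
\ind(Z_j)=2(d_1+\ldots+d_{j-1})+1.
\]
\end{lem}

\begin{proof}
Choose a prime $p$ with $\dim H_*(Y;\F_p)=2$. Each component of $Z_j$ is a closed orientable manifold of positive dimension, so its total Betti number is at least $2$. By Theorem~\ref{t:strata}(i), $Z_j$ is connected and has the homology of $S^{2d_j-1}$ over $\Q$ and over $\F_p$.

By Theorem~\ref{t:rank} and \eqref{e:2B}, $V^t$ is one-dimensional. Let $e_j$ be its degree for $t\in(\sigma_j,\sigma_{j+1})$, where $\sigma_0:=0$. By (F1), $e_0=0$. In the sequence (F2) at $\sigma_j$, the three terms have dimensions $1$, $1$, and $2$. The continuation map must then vanish, and
\[
\{e_{j-1}+1,\ e_j\}=\{\ind(Z_j),\ \ind(Z_j)+2d_j-1\}.
\]
If $e_{j-1}$ is even, Lemma~\ref{l:odd} forces $\ind(Z_j)=e_{j-1}+1$ and $e_j=e_{j-1}+2d_j$. The formula follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strata}(ii)]
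Let $p$ now be an arbitrary prime. By Lemma~\ref{l:indices}, all the indices $\ind(Z_j)$ are positive. By (F2), all the continuation maps are then isomorphisms in negative degrees. One of them is zero by Lemma~\ref{l:zero}, so $V_i^t=0$ for all $i<0$ and all $t$. By (F1), $K$ is $\F_p$-acyclic, and \eqref{e:2B} gives $\dim H_*(Y;\F_p)=2$.

By part (i), every non-empty stratum is a homology sphere over $\F_p$. As this holds for all primes, the universal coefficient theorem shows that it is an integral homology sphere.
\end{proof}

\section{The Ekeland-Hofer capacities}\label{s:capacities}

\subsection{The functional setting}
We recall the construction of \cite{EH2}. The Hilbert space $\E=H^{1/2}(S^1,\C^n)$ carries the circle action by time translation. It splits as $\E^-\oplus\E^0\oplus\E^+$ according to the sign of the Fourier modes, and we denote by $S^+$ the unit sphere of $\E^+$. The action functional is
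\[
\Psi_H(x)=\pi\sum_{j\in\Z}j|x_j|^2-\int_0^1H(x(t))\,\diff t,\qquad x=\sum_{j\in\Z}x_je^{2\pi ijt}.
\]

Let $e\in H^2(BS^1;\Q)$ be the Euler class. The Fadell-Rabinowitz index \cite{FR} of an invariant set $X\subset\E$ is
\[\fr(X):=\inf\{k\geq0\ |\ e^k=0\text{ in }H^*_{S^1}(X;\Q)\},\]
where Alexander-Spanier cohomology is used. It is monotone under inclusion, and every compact invariant set has an invariant open neighborhood with the same index.

Ekeland and Hofer introduce a group $\Gamma$ of equivariant homeomorphisms of $\E$. We only need the following properties of its elements. Every $g\in\Gamma$ has the form
\begin{equation}\label{e:Gamma}
g(x)=\exp(\gamma^+(x))\,x^++x^0+\exp(\gamma^-(x))\,x^-+\mathcal K(x),
\end{equation}
where $\gamma^\pm$ are continuous real functions, bounded on bounded sets, and $\mathcal K$ is continuous and maps bounded sets to precompact ones. Moreover, $g$ is the identity on $\E^-\oplus\E^0$ and outside some ball. One sets
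\[
\eh(X):=\inf_{g\in\Gamma}\fr\big(X\cap g^{-1}(S^+)\big),\qquad
c_{k,H}:=\inf\big\{\sup\Psi_H(X)\ \big|\ X\text{ invariant},\ \eh(X)\geq k\big\}.
\]
A smooth Hamiltonian $H\geq0$ is admissible for $K$ if it vanishes on a neighborhood of $K$ and equals $b\pi|z|^2$ at infinity, for some $b\in(1,\infty)\setminus\Z$. The $k$-th \textbf{Ekeland-Hofer capacity} $c_k(K)$ is the infimum of $c_{k,H}$ over all admissible $H$. Note that $c_{k,H}$ is non-increasing in $H$.

We shall use the Lusternik-Schnirelmann property of these min-max values, see \cite{EH2} and also \cite{GGM}.
\begin{itemize}
\item[\textbf{(LS)}] We have $0<c_{1,H}\leq c_{2,H}\leq\ldots$ If $i\geq1$ of these values are equal to $c<\infty$, then the critical set of $\Psi_H$ at level $c$ has Fadell-Rabinowitz index at least $i$.
\end{itemize}

\subsection{An upper bound from the Morse index}
The next statement is a cohomological form of the linking argument of \cite{EH2}; compare with \cite{GR}.

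\begin{prop}\label{p:upper}
Let $H$ be admissible, with slope $b>k$ at infinity, and let $c>0$ be a regular value of $\Psi_H$. If $\ind(x)\geq2k$ for all the critical points with $\Psi_H(x)>c$, then $c_{k,H}\leq c$.
\end{prop}

\begin{proof}
Let $\E_{l,m}$ be the span of the Fourier modes $-l\leq j\leq m$, and set $D_l:=\dim\E_{l,0}$. Since $b\notin\Z$ and $\nabla H(z)-2\pi bz$ is bounded, the restrictions $\Psi_H|_{\E_{l,m}}$ satisfy the Palais-Smale condition, and their critical points are bounded uniformly in $l$ and $m$.

\smallskip
\emph{Step 1: there is $m\geq k$ such that, for all $l\geq m$, the sublevel set $\Lambda_l:=\E_{l,m}\cap\{\Psi_H\leq c\}$ satisfies}
\begin{equation}\label{e:connected}
H^i_{S^1}(\E_{l,m},\Lambda_l;\Q)=0,\qquad\forall i<D_l+2k.
\end{equation}
Consider a sequence of critical points of $\Psi_H|_{\E_{l,m}}$ with value at least $c$, where $l\geq m\to\infty$. The gradient of the Hamiltonian term is a compact map, so a subsequence converges to a critical point $x$ of $\Psi_H$. As $c$ is regular, $\Psi_H(x)>c$. By the Galerkin description of the relative Morse index \cite[Chapters~2--3]{Abb}, there is $\eta>0$ such that, for all large $l\geq m$, we have $\diff^2\Psi_H(x)\leq-\eta\|\cdot\|^2$ on a subspace of $\E_{l,m}$ of dimension $D_l+\ind(x)$. Since $\Psi_H$ is $C^2$, its Hessian is negative definite on these subspaces at all points near $x$.

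It follows that, for some $m\geq k$ and all $l\geq m$, the value $c$ is regular for $\Psi_H|_{\E_{l,m}}$, and the critical points above it have Morse index at least $D_l+2k$. After a small perturbation to a Morse function, Morse theory gives $H^i(\E_{l,m},\Lambda_l;\Q)=0$ for $i<D_l+2k$. The Gysin sequence then gives \eqref{e:connected}. We fix this $m$.

\smallskip
\emph{Step 2: a compact intersection.} Fix $g\in\Gamma$, and set
\[
\Sigma:=\{\Psi_H\leq c\}\cap g^{-1}(S^+)\cap(\E^-\oplus\E_{0,m}).
\]
We will show that $\fr(\Sigma)\geq k$. Since $g$ is arbitrary, this gives $\eh(\{\Psi_H\leq c\})\geq k$, and proves the proposition.

Let $\Pi_l$ be the orthogonal projection onto $\E_{l,0}$, and consider the equivariant map
\[
\Phi_l:\E_{l,m}\to\E_{l,0}\times\R,\qquad\Phi_l(x)=\big(\Pi_l\,g(x),\ \|g(x)\|-1\big).
\]
The sets $\Sigma$ and $\Sigma_l:=\Lambda_l\cap\Phi_l^{-1}(0)$ are uniformly bounded, since $g$ is the identity outside a ball. By \eqref{e:Gamma}, the points of $\Sigma_l$ satisfy
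\[x^-=-\exp(-\gamma^-(x))\,(\Pi_l\mathcal K(x))^-,\]
and those of $\Sigma$ satisfy the same equation without $\Pi_l$. Their remaining components lie in the finite-dimensional space $\E_{0,m}$. Hence $\Sigma$ is compact, and every sequence $x_l\in\Sigma_l$ with $l\to\infty$ has a subsequence converging to a point of $\Sigma$.

Suppose that $\fr(\Sigma)<k$. Then $e^{k-1}$ vanishes on an invariant open neighborhood $U$ of $\Sigma$. We fix $l\geq m$ so large that $\Sigma_l\subset U$.

\smallskip
\emph{Step 3: linking.} Let $X_k\subset\E^+\cap\E_{0,k}$ be an invariant subspace of complex dimension $k$, with unit sphere $S_k$, and let $X:=\E_{l,0}\oplus X_k$. Since $b>k$, the functional $\Psi_H|_X$ tends to $-\infty$ at infinity. Since $H\geq0$, it is non-positive on $\E_{l,0}$. So, for large $\varrho>1$, the set
\[
A:=\E_{l,0}\cup\{x\in X\ |\ \|x\|\geq\varrho\}
\]
is contained in $\Lambda_l$, and $g$ is the identity on it. On $A$, the map $\Phi_l$ agrees with $\Phi^0(x):=(\Pi_lx,\|x\|-1)$, which has no zeros there. Let
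\[\vartheta\in H^{D_l+1}_{S^1}(\E_{l,m},A;\Q)\]
be the pull-back by $\Phi_l$ of the equivariant Thom class of $\E_{l,0}\times\R$.

On $X$, the maps $\Phi_l$ and $\Phi^0$ are equivariantly homotopic relative to $A$. The map $\Phi^0|_X$ vanishes transversely along $S_k$, and $X\setminus A$ is an open tubular neighborhood of $S_k$. Therefore the restriction of $\vartheta$ to $(X,A)$ is the Thom class of $S_k$, and it induces an isomorphism
\[H^{*+D_l+1}_{S^1}(X,A;\Q)\cong H^*_{S^1}(S_k;\Q)=\Q[e]/(e^k).\]
In particular $e^{k-1}\vartheta\neq0$. This class has degree $D_l+2k-1$. By \eqref{e:connected} and the exact sequence of the triple $(\E_{l,m},\Lambda_l,A)$, its restriction to $(\Lambda_l,A)$ is still non-zero.

On the other hand, the restriction of $\vartheta$ to $(\Lambda_l,A)$ comes from
\[
H^*_{S^1}(\Lambda_l,\Lambda_l\setminus\Sigma_l;\Q)\cong H^*_{S^1}\big(\Lambda_l\cap U,(\Lambda_l\cap U)\setminus\Sigma_l;\Q\big),
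\]
and $e^{k-1}$ annihilates this group. This is a contradiction.
\end{proof}

\subsection{Proof of the spectral statements}

\begin{proof}[Proof of Theorem~\ref{t:capacities}]
Fix $k$, and let $j$ be such that
\[d_1+\ldots+d_{j-1}<k\leq d_1+\ldots+d_j.\]
We must show that $c_k(K)=\sigma_j$. Let $H$ be a Hamiltonian of the form \eqref{e:H}. We take $\delta$ so small that $(1+2\delta)\sigma_j<\sigma_{j+1}$, then $a$ so large that $b>k$, and finally $\rho$ as in Lemma~\ref{l:orbits}. Such an $H$ is admissible.

Every $c$ with $(1+2\delta)\sigma_j<c<\sigma_{j+1}$ is a regular value of $\Psi_H$. The critical points above $c$ belong to the manifolds $Z_i$ with $i>j$, and these have index at least $2k+1$ by Lemma~\ref{l:indices}. Proposition~\ref{p:upper} gives $c_{k,H}\leq(1+2\delta)\sigma_j$. As $\delta$ is arbitrarily small, $c_k(K)\leq\sigma_j$.

For the opposite inequality, note that the critical set at the $i$-th positive critical value is a copy of $Z_i$. The circle acts on it with finite stabilizers, and the quotient has dimension $2d_i-2$. Its Fadell-Rabinowitz index is thus at most $d_i$. By (LS), at most $d_1+\ldots+d_{j-1}$ of the values $c_{1,H},\ldots,c_{k,H}$ are among the first $j-1$ positive critical values. So $c_{k,H}\geq\sigma_j$ by Lemma~\ref{l:orbits}.

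It remains to see that every admissible $G$ lies below such an $H$. Take $\delta$ so small that $G$ vanishes on $K_{1+3\delta}$. Outside this set we have both $H\geq a\delta$ and \eqref{e:lower}. The convex combination of these two bounds with weights $1-\delta/8$ and $\delta/8$ gives
\[
H(z)\geq\tfrac12a\delta+\tfrac18\delta b\pi|z|^2,\qquad\forall z\notin K_{1+3\delta}.
\]
Since $G$ has quadratic growth and $b\geq a/(4R)$, we have $H\geq G$ for large $a$. Hence $c_{k,G}\geq c_{k,H}\geq\sigma_j$, and $c_k(K)=\sigma_j$.

Finally, Stokes' theorem gives $n!\,\vol(K)=\int_Y\alpha\wedge(\diff\alpha)^{n-1}$. By Theorem~\ref{t:strata}(ii), we may apply Lemma~\ref{l:Euler} to the circle action $t\mapsto\psi^{\tau t}$ and its connection form $\alpha/\tau$. This gives \eqref{e:volume}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:spectral}]
If $c_k(K)=c_{k+n-1}(K)$, then $Y$ is Besse by \cite[Theorem~1.5]{GGM}. Conversely, if $Y$ is Besse, then $d(\tau)=n$, and $\tau$ occurs $n$ times among the capacities by Theorem~\ref{t:capacities}. The same theorem shows that, for Besse $Y$, we have $c_1(K)=c_n(K)$ exactly when $d_1=n$, that is, when $\sigma_1=\tau$. This proves (i).

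Under the assumption of (ii), $n$ consecutive capacities of $K$ coincide, so $Y$ is Besse. By Theorem~\ref{t:capacities}, $Y$ and $E$ have the same action spectrum and the same multiplicities. They also have the same $\tau$, which is the smallest action of multiplicity $n$. The remaining claims follow from Theorem~\ref{t:strata}(ii) and \eqref{e:volume}.
\end{proof}

\appendix

\section{Euler number of a circle action on a homology sphere}\label{a:Euler}

The following computation is a standard application of localization in equivariant cohomology. A connection form for a locally free action of $S^1=\R/\Z$ is an invariant $1$-form that takes the value $1$ on the generating vector field.

\begin{lem}\label{l:Euler}
Let $S^1$ act smoothly and locally freely on an integral homology sphere $Y$ of dimension $2n-1$, with connection form $\eta$. Assume that the fixed set $Y_k$ of each subgroup $\Z_k\subset S^1$ is either empty, in which case we set $n_k=0$, or an integral homology sphere of dimension $2n_k-1$. Then
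\[
\bigg|\int_Y\eta\wedge(\diff\eta)^{n-1}\bigg|=\prod_{p\ \mathrm{prime}}\ \prod_{i\geq1}p^{-n_{p^i}}.
\]
\end{lem}

\begin{proof}
Let $e\in H^2_{S^1}(Y;\Z)$ be the Euler class. Since the action is locally free, $e^n$ is a torsion class. The Gysin sequence then shows that
\[H^*_{S^1}(Y;\Z)=\Z[e]/(m\,e^n)\]
for some integer $m=m(Y,S^1)\geq1$, and that integration along the fiber maps a generator of $H^{2n-1}(Y;\Z)$ to $\pm m\,e^{n-1}$. With real coefficients, integration along the fiber maps the class of $\eta\wedge(\diff\eta)^{n-1}$ to $\pm e^{n-1}$. Hence
\begin{equation}\label{e:m}
\bigg|\int_Y\eta\wedge(\diff\eta)^{n-1}\bigg|=\frac1{m(Y,S^1)}.
\end{equation}
This argument does not require the action to be effective.

Fix a prime $p$, and let $\nu_p$ be the $p$-adic valuation. Outside $Y_p$, the stabilizers have order prime to $p$. So the restriction $H^*_{S^1}(Y;\Z_{(p)})\to H^*_{S^1}(Y_p;\Z_{(p)})$ is an isomorphism in large degrees. If $Y_p$ is empty, it follows that $\nu_p(m(Y,S^1))=0$. Otherwise, $\nu_p(m(Y,S^1))=\nu_p(m(Y_p,S^1))$. In the latter case, $p\eta$ is a connection form for the action of $S^1/\Z_p$ on $Y_p$, and \eqref{e:m} gives $m(Y_p,S^1)=p^{n_p}\,m(Y_p,S^1/\Z_p)$. Thus
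\[
\nu_p(m(Y,S^1))=n_p+\nu_p\big(m(Y_p,S^1/\Z_p)\big).
\]
Repeating the argument along the chain $Y_p\supseteq Y_{p^2}\supseteq\ldots$, which is eventually empty, we obtain $\nu_p(m(Y,S^1))=\sum_{i\geq1}n_{p^i}$.
\end{proof}

\begin{thebibliography}{GGM21}

\bibitem[Abb01]{Abb} A.~Abbondandolo, \emph{Morse theory for Hamiltonian systems}, Chapman \& Hall/CRC, 2001.

\bibitem[AS10]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010).

\bibitem[CF09]{CF} K.~Cieliebak and U.~Frauenfelder, \emph{A Floer homology for exact contact embeddings}, Pacific J. Math. \textbf{239} (2009).

\bibitem[CGG24]{CGG} E.~\c{C}ineli, V.~L. Ginzburg, and B.~Z. G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures}, arXiv:2410.13093.

\bibitem[CO18]{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg-Steenrod axioms}, Algebr. Geom. Topol. \textbf{18} (2018).

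\bibitem[EH89]{EH1} I.~Ekeland and H.~Hofer, \emph{Symplectic topology and Hamiltonian dynamics}, Math. Z. \textbf{200} (1989).

\bibitem[EH90]{EH2} I.~Ekeland and H.~Hofer, \emph{Symplectic topology and Hamiltonian dynamics II}, Math. Z. \textbf{203} (1990).

\bibitem[FR78]{FR} E.~Fadell and P.~Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. \textbf{45} (1978).

\bibitem[GGM21]{GGM} V.~L. Ginzburg, B.~Z. G\"urel, and M.~Mazzucchelli, \emph{On the spectral characterization of Besse and Zoll Reeb flows}, Ann. Inst. H. Poincar\'e C \textbf{38} (2021).

\bibitem[GR24]{GR} J.~Gutt and V.~G.~B. Ramos, \emph{The equivalence of Ekeland-Hofer and equivariant symplectic homology capacities}, arXiv:2412.09555.

\bibitem[GRT25]{GRT} J.~Gutt, V.~G.~B. Ramos, and S.~Tanny, \emph{Periodicity characterization by capacities for star-shaped domains}, arXiv:2511.18401.

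\bibitem[KO23]{KO} M.~Kwon and T.~Oba, \emph{On dynamically convex contact manifolds and filtered symplectic homology}, arXiv:2303.17405.

\bibitem[KvK16]{KvK} M.~Kwon and O.~van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. \textbf{48} (2016).

\bibitem[LZ24]{LZ} C.~Li and Z.~Zhou, \emph{K\"ahler compactification of $\C^n$ and Reeb dynamics}, arXiv:2409.10275.

\bibitem[McL12]{McL} M.~McLean, \emph{Symplectic homology of Lefschetz fibrations and Floer homology of the monodromy map}, Selecta Math. \textbf{18} (2012).

\bibitem[MR23]{MR} M.~Mazzucchelli and M.~Radeschi, \emph{On the structure of Besse convex contact spheres}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[Po\'z99]{Poz} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999.

\bibitem[Sei01]{Sei01} P.~Seidel, \emph{More about vanishing cycles and mutation}, Symplectic geometry and mirror symmetry, World Scientific, 2001.

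\bibitem[Sei15]{Sei15} P.~Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem[SZ21]{SZ} E.~Shelukhin and J.~Zhao, \emph{The $\Z/(p)$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. \textbf{19} (2021).

\bibitem[Ueb19]{Ueb} P.~Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, J. Symplectic Geom. \textbf{17} (2019).

\bibitem[Ulj17]{Ulj} I.~Uljarevi\'c, \emph{Floer homology of automorphisms of Liouville domains}, J. Symplectic Geom. \textbf{15} (2017).

\bibitem[Ust99]{Ust} I.~Ustilovsky, \emph{Infinitely many contact structures on $S^{4m+1}$}, Int. Math. Res. Not. (1999).

\bibitem[Vit99]{Vit} C.~Viterbo, \emph{Functors and computations in Floer homology with applications I}, Geom. Funct. Anal. \textbf{9} (1999).

\bibitem[Wad75]{Wad} A.~W. Wadsley, \emph{Geodesic foliations by circles}, J. Differential Geom. \textbf{10} (1975).

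\end{thebibliography}

\end{document}
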